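\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\De}{D^{\rm e}}
\newcommand{\Ds}{\Delta_{\partial D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
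\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Frequency-uniform capacitance matrix approximation of Fabry--P\'erot resonances in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fabry--P\'erot resonances of finite systems of high-contrast resonators when the contrast $\delta$ and the frequency $\omega$ vary together. We prove that the resonances in a frequency window are exactly the eigenvalues, with multiplicities, of a matrix $\Omega+\mc C+\ms E$. Here $\Omega$ lists the interior Neumann frequencies, $\mc C$ is an explicit capacitance matrix, and $\ms E$ is a second-order error with a bound that is explicit in the frequency. No spectral gap, multiplicity bound or invertibility of layer potentials is assumed. For a strictly convex resonator, the result holds whenever $\delta\omega^{1/3}$ is small, with $\|\mc C\|\lesssim\delta\omega^{2/3}$ and $\|\ms E\|\lesssim\delta^2\omega$. All three exponents are optimal for the ball. For a general system, the range and the error are controlled by the cut-off resolvent of the exterior Dirichlet problem. We show that they depend polynomially on the frequency for almost every background wave speed, whatever the geometry, and that under strong trapping the capacitance matrix grows faster than any power of the frequency for a residual set of wave speeds.
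\end{abstract}

\tableofcontents

\section{Introduction}

Inclusions that are much lighter than the surrounding medium, such as gas bubbles in a liquid, retain acoustic waves for a long time. When the density contrast $\delta$ is small, the lowest resonances of a system of such inclusions are described by a capacitance matrix. This discrete model underlies much of the mathematical theory of metamaterials \cite{ADH}. Each positive interior Neumann frequency also generates resonances, which are said to be of Fabry--P\'erot type. A given device has one contrast and infinitely many Neumann frequencies. To use a discrete model for it, one has to know up to which frequency the model is valid, and how accurate it is.

At a fixed frequency, the problem is well understood. Li and Sini \cite{LiSini} treated a single resonator. Ammari, Li, Liu, Shao and Uhlmann \cite{ALLSU} introduced the \emph{frequency-dependent capacitance matrix} $\mc C(\omega_0)$ of a system. Let $\omega_0$ be a Neumann frequency of multiplicity $m$ at which certain layer potentials are invertible. Their main theorem states that $m$ resonances bifurcate from $\omega_0$, and that they have the form $\omega_0+\lambda+\mc O(\delta^{1+1/q})$, where $\lambda$ is an eigenvalue of $\mc C(\omega_0)$ and $q$ is the size of its largest Jordan block. We refer to \cite{AT} for higher-order expansions and to \cite{fabry1} for the one-dimensional theory. The constants in these results depend on $\omega_0$. For one resonator with nontrapping exterior, \cite[Section 3.4]{ALLSU} gives the bound $\|\mc C(\omega_0)\|\lesssim\delta m\omega_0$ and a pseudospectral localization when $\delta\omega_0\max\{m,r(\omega_0)\}\ll1$. The reduction constant $r(\omega_0)$ is not estimated there, and uniform expansions are left open. In the opposite regime of fixed contrast and high frequency, resonance-free regions and resonance bands for strictly convex resonators were obtained in \cite{CPV,Galkowski}.

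In this paper, we prove a capacitance matrix approximation that is uniform in both parameters. There are two difficulties. The mean spacing of the Neumann frequencies tends to zero, so that at a fixed contrast their resonance clusters merge. Moreover, the capacitance matrix is not normal, so that a small residual does not locate or count eigenvalues. We deal with the first by extending the capacitance matrix to all the modes in a frequency window. We deal with the second by proving an \emph{exact linearization} (Theorem \ref{thm:main}): the resonances in the window are the eigenvalues of a constant matrix $\Omega+\mc C+\ms E$, with the same Jordan structure. For frequencies comparable to $\omega$, the range and the bounds are as follows (Corollary \ref{cor:dyadic}).
\begin{center}
\begin{tabular}{llll}
\toprule
Geometry & Range & $\|\mc C\|\lesssim$ & $\|\ms E\|\lesssim$\\
\midrule
Strictly convex & $\delta\omega^{1/3}\le c$ & $\delta\omega^{2/3}$ & $\delta^2\omega$\\
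Nontrapping & $\delta\omega^{2/3}\le c$ & $\delta\omega^{2/3}$ & $\delta^2\omega^{4/3}$\\
Arbitrary & $\delta\mc K^2\omega^{2/3}\le c$ & $\delta\mc K\omega^{2/3}$ & $\delta^2\mc K^3\omega^{4/3}$\\
\bottomrule
\end{tabular}
\end{center}
Here $\mc K$ is the normalized cut-off resolvent norm of the exterior Dirichlet problem. It is $\mc O(\log\omega)$ for a dimer of strictly convex resonators. Specializing to one Neumann frequency gives the expansion of \cite{ALLSU} without its invertibility assumptions and with an explicit remainder (Corollary \ref{cor:cluster}).

We then examine how far these results can be improved. The whispering-gallery modes of a ball show that every exponent in the first row is optimal. The factor $\mc K$ cannot be dropped, nor replaced by any power of $\omega$ that is valid for all geometries and wave speeds. It is, however, polynomially bounded at the Neumann frequencies for almost every background speed. We do not prove that the range and the error in the last two rows are optimal.

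Several ingredients have a history. The exponent $2/3$ is that of Tataru's trace estimate \cite{Tataru}; see \cite{BHT} for its form on spectral windows of unit width. We need windows of width $\omega^{1/3}$ and give a direct proof. The exterior estimates use an identity of Vodev \cite{Vodev}, the lifting argument of \cite{BSW,CSGS}, and complex scaling up to the boundary \cite{HL,SZ}. For a spectrally isolated cluster, linearization by an operator root is classical \cite{Markus,Motovilov}. To dispense with the gap, we average over spectral cuts and apply Brouwer's theorem, using observations of Kahan \cite{Kahan} and of Delyon and Delyon \cite{Delyon}. That trapping is harmless at most frequencies was proved by Lafontaine, Spence and Wunsch \cite{LSW}. We derive the variant that we need from a weak-type inequality.

Section \ref{sec:setting} formulates the resonance problem. Section \ref{sec:main} contains the interior and exterior estimates, the finite-dimensional reduction and the main theorem. Section \ref{sec:sharp} is concerned with optimality and trapping. The exterior estimate for convex resonators is proved in the appendix.

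\section{The scattering resonance problem}\label{sec:setting}

In this section, we write the resonance problem as a boundary perturbation of the interior Neumann problem and fix the notation.

Let $d\in\{2,3\}$. The resonators $D_1,\dots,D_N\subset\R^d$ are bounded, connected and smooth, and their closures are disjoint. We write $D=\bigcup_jD_j$ and assume that $\De=\R^d\setminus\overline D$ is connected. The wave speeds are $v_j>0$ in $D_j$ and $v>0$ in $\De$. The contrasts are $\delta_j\in\C$, and $\delta:=\max_j|\delta_j|$. With $\nu$ the normal pointing out of $D$, we consider
\begin{equation}\label{eq:pde}
\begin{cases}
\Delta u+(\omega/v)^2u=0&\text{in }\De,\\
\Delta u+(\omega/v_j)^2u=0&\text{in }D_j,\\
u|_-=u|_+,\quad \p_\nu u|_-=\delta_j\,\p_\nu u|_+&\text{on }\p D_j,\\
u\text{ is outgoing.}
\end{cases}
\end{equation}

Let $A=\bigoplus_j(-v_j^2\Delta)$ on $L^2(D)$, with Neumann conditions. We choose a real orthonormal basis $(u_n)$ with $Au_n=\omega_n^2u_n$ and $\omega_n\ge0$, such that each $u_n$ is supported in one resonator $D_{j(n)}$. We call the $\omega_n$ the \emph{Neumann frequencies}. Let $\gamma$ be the trace on $\p D$, and set $g_n=\gamma u_n$. The brackets $\langle\cdot,\cdot\rangle$ denote bilinear pairings, and $(\cdot,\cdot)$ denotes Hermitian inner products.

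Let $A_{\rm e}$ be the Dirichlet realization of $-\Delta$ in $\De$, and let $R(k)$ be the continuation of $(A_{\rm e}-k^2)^{-1}$ from $\Im k>0$. The exterior Dirichlet-to-Neumann (DtN) map is $\Lambda(\omega)g=\p_\nu V_g|_+$, where $V_g$ is the outgoing solution with wave number $k=\omega/v$ and trace $g$. It is meromorphic in $\Re\omega>0$, has no real poles there, and is symmetric for the bilinear pairing. Let $b$ be the function equal to $\delta_jv_j^2$ on $\p D_j$. Away from the poles of $\Lambda$, problem \eqref{eq:pde} is equivalent to $T(\omega)u|_D=0$, where
\begin{equation}\label{eq:T}
T(\omega):=A-\omega^2-\mc B(\omega):H^1(D)\to H^1(D)',\qquad
\langle\mc B(\omega)u,\varphi\rangle:=\langle b\Lambda(\omega)\gamma u,\gamma\varphi\rangle .
\end{equation}
The \emph{resonances} are the characteristic values of $T$, with their multiplicities in the sense of Gohberg and Sigal \cite{GS}. Under the assumptions of \cite{ALLSU}, block elimination reduces both $T$ and the boundary integral operator used there to the same difference of DtN maps, so the two definitions agree.

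We use the weighted norms
\begin{equation*}
\|u\|_{H^1_\omega}^2=\|\nabla u\|^2+\omega^2\|u\|^2,\qquad
\|g\|_{s,\omega}=\|(\omega^2-\Ds)^{s/2}g\|,\qquad
\|\Lambda\|_\omega=\sup_{g\ne0}\frac{\|\Lambda g\|_{-1/2,\omega}}{\|g\|_{1/2,\omega}},
\end{equation*}
where $\|\cdot\|$ is an $L^2$, Euclidean or operator norm. If $r$ is the distance to $\p D$, then on either side of the boundary
\begin{equation}\label{eq:collar}
\Delta=\p_r^2+\Ds+rQ_2+Q_1
\end{equation}
for small $r$. Here $Q_2$ is a tangential operator of order two, $Q_1$ has order one, and both have smooth coefficients.

Unless stated otherwise, the small constants $c,c_1,c_2$, the large constants $C$, and those implicit in $\lesssim$ and $\asymp$ depend only on $D$ and the wave speeds. Our reference frequencies satisfy $\omega_0\ge1$. This is no restriction, since multiplying all the speeds by one factor multiplies all the frequencies by that factor.

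\section{Frequency-uniform capacitance matrix approximation}\label{sec:main}

We first estimate the two factors of $\mc B(\omega)$, namely the trace and the DtN map. We then reduce $T$ to a holomorphic matrix, and finally replace this matrix by a linear pencil.

\subsection{Boundary traces on wide spectral windows}

\begin{lemma}\label{lem:trace}
Let $\omega\ge1/2$, $0<W\le2\omega^{1/3}$ and $G=|A-\omega^2|+\omega W$. Then
\begin{equation}\label{eq:trace}
\|\gamma u\|_{1/2,\omega}^2\lesssim\frac{\omega^{2/3}}{W}\,\|G^{1/2}u\|^2,\qquad u\in H^1(D).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $W=\omega^{1/3}$ and one resonator, and we may rescale its speed to $1$. For bounded $\omega$ this is the trace theorem, so we take $\omega$ large.

We start in one dimension. Let $\sigma\in\R$, $\sigma_-=\max\{-\sigma,0\}$, and let $w\in H^2(0,h)$ satisfy $w'(0)=0$. With $f=w''+\sigma w$, we claim that
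\begin{equation}\label{eq:ode}
(1+h\sigma_-^{1/2})\,|w(0)|^2\lesssim h^{-1}\|w\|^2+h^3\|f\|^2 .
\end{equation}
By scaling, we may take $h=1$. If $\sigma\ge-1$, we use
\begin{equation*}
w(r)=w(0)\cos(\sqrt\sigma r)+\int_0^r\frac{\sin(\sqrt\sigma(r-s))}{\sqrt\sigma}f(s)\dd s .
\end{equation*}
The kernel is bounded and $\int_0^1\cos^2(\sqrt\sigma r)\dd r\ge c$, uniformly in $\sigma$, which gives \eqref{eq:ode}. If $\sigma=-\kappa^2<-1$, we integrate $f$ against $\chi(r)e^{-\kappa r}$, where $\chi=1$ on $[0,1/2]$ and $\chi=0$ near $1$. This gives $\kappa|w(0)|\lesssim\kappa^{-1/2}\|f\|+\kappa e^{-\kappa/2}\|w\|$, and \eqref{eq:ode} follows again.

Now let $\omega^{4/3}\le\mu\le\omega^2$, and let $u$ be a unit vector in the spectral subspace where $|A-\omega^2|\le\mu$. Then $\|\nabla u\|\lesssim\omega$ and $\|u\|_{H^2}\lesssim\omega^2$. Take $h=\mu^{-1/2}$. By \eqref{eq:collar},
\begin{equation*}
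\|(\p_r^2+\Ds+\omega^2)u\|_{L^2(r<h)}\lesssim\mu+h\omega^2+\omega\lesssim\mu .
\end{equation*}
Expand $u$ in eigenfunctions of $-\Ds$, with eigenvalues $\lambda^2$, and apply \eqref{eq:ode} with $\sigma=\omega^2-\lambda^2$. Since $h\omega\ge1$, we have $(\omega^2+\lambda^2)^{1/2}\lesssim\omega(1+h\sigma_-^{1/2})$. Summation gives
\begin{equation}\label{eq:cluster}
\|\gamma u\|_{1/2,\omega}^2\lesssim\omega(h^{-1}+h^3\mu^2)=2\omega\mu^{1/2}.
\end{equation}

Finally, decompose a general $u$ spectrally. The part where $|A-\omega^2|>\omega^2$ is handled by the standard inequality $\|\gamma u\|_{1/2,\omega}\lesssim\|u\|_{H^1_\omega}$. Split the rest into dyadic pieces on which $G\asymp\mu_i=2^i\omega^{4/3}$, $i\ge0$. By \eqref{eq:cluster}, their traces have total norm at most
\begin{equation*}
C\sum_{i\ge0}\omega^{1/2}\mu_i^{-1/4}\|G^{1/2}u\|\lesssim\omega^{1/6}\|G^{1/2}u\|. \qedhere
\end{equation*}
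\end{proof}

\subsection{The exterior DtN map at complex frequencies}

Fix an open ball $B\supset\overline D$, and define for real $\omega>0$
\begin{equation*}
\mc K(\omega):=1+\omega\,\|1_BR(\omega/v)1_B\|_{L^2(\De)\to L^2(\De)} .
\end{equation*}
The following bounds for $\omega\ge1/2$ are known; see the account in \cite[Section 1.1]{CSGS}. If $\De$ is nontrapping, then $\mc K\lesssim1$. If $D$ consists of two strictly convex bodies, or of several satisfying Ikawa's conditions, then $\mc K\lesssim\log(2+\omega)$ \cite{Burq04}. In all cases, $\mc K\lesssim e^{C\omega}$ \cite{Burq98}.

\begin{lemma}\label{lem:dtn}
Let $\omega_0\ge1/2$. Then $\Lambda$ is holomorphic near the disk $|\omega-\omega_0|\le c/\mc K(\omega_0)$, and $\|\Lambda(\omega)\|_{\omega_0}\lesssim\mc K(\omega_0)$ in this disk.
\end{lemma}

\begin{proof}
Write $\mc K=\mc K(\omega_0)$, $k_0=\omega_0/v$ and $k=\omega/v$. Choose a ball $B'\Subset B$ containing $\overline D$, and $\chi\in C_c^\infty(B')$ equal to $1$ near $\overline D$.

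\smallsection{The resolvent}
Let $f\in L^2(B\cap\De)$ and $w=R(k_0)f$. Caccioppoli's inequality gives $\|w\|_{H^1_{\omega_0}(B'\cap\De)}\lesssim\mc K\|f\|$. If $R_0$ is the free outgoing resolvent, then $(1-\chi)w=R_0(k_0)f_0$, where $f_0=(1-\chi)f+[\Delta,\chi]w$. Set $y=(R_0(k)-R_0(k_0))f_0$. The function $w+(1-\chi)y$ vanishes on $\p D$ and equals $R_0(k)f_0$ outside $B$. It satisfies
\begin{equation*}
(-\Delta-k^2)\bigl(w+(1-\chi)y\bigr)=f-(k^2-k_0^2)\chi(2-\chi)w+[\Delta,\chi]y .
\end{equation*}
The operator $1_BR_0(k)1_B:L^2\to H^1_{\omega_0}(B)$ is uniformly bounded for $|k-k_0|\le c$. By Cauchy's estimate, $\|y\|_{H^1_{\omega_0}(B)}\lesssim|k-k_0|\mc K\|f\|$. Thus the last two terms above have norm at most $C|k-k_0|\mc K\|f\|$. A Neumann series shows that $R(k)$ is holomorphic for $|k-k_0|\le c/\mc K$, with
\begin{equation}\label{eq:res}
\|R(k)f\|_{H^1_{\omega_0}(B'\cap\De)}\lesssim\mc K\|f\| .
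\end{equation}

\smallsection{The DtN map}
The Rellich identity for a vector field supported in $B'$ and equal to $\nu$ on $\p D$ gives, for any smooth $V$,
\begin{equation}\label{eq:rellich}
\|\p_\nu V\|\lesssim\|\gamma V\|_{1,\omega_0}+\|V\|_{H^1_{\omega_0}(B'\cap\De)}+\|(\Delta+k_0^2)V\|_{L^2(B'\cap\De)} .
\end{equation}
For smooth $g$, let $\tilde V\in H^1(\De)$ solve $(\Delta+k_0^2+\ii k_0)\tilde V=0$ with trace $g$. The imaginary and real parts of Green's formula give $\|\tilde V\|^2_{H^1_{\omega_0}}\lesssim\omega_0\|g\|\,\|\p_\nu\tilde V\|$. Together with \eqref{eq:rellich}, this yields $\|\tilde V\|_{H^1_{\omega_0}}\lesssim\|g\|_{1,\omega_0}$. Now
\begin{equation*}
V_g=\chi\tilde V+R(k)(\Delta+k^2)(\chi\tilde V),\qquad \|(\Delta+k^2)(\chi\tilde V)\|\lesssim\|\tilde V\|_{H^1_{\omega_0}} .
\end{equation*}
By \eqref{eq:res} and \eqref{eq:rellich}, $\|\Lambda(\omega)g\|\lesssim\mc K\|g\|_{1,\omega_0}$. Symmetry gives $\|\Lambda(\omega)g\|_{-1,\omega_0}\lesssim\mc K\|g\|$, and we conclude by interpolation.
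\end{proof}

We call $D$ \emph{strictly convex} if $N=1$ and all the principal curvatures of $\p D$ are positive. In this case, the DtN map is bounded in a much wider region. Microlocal descriptions of it can be found in \cite{SV}, and Appendix \ref{app} gives a direct proof of the estimate that we need.

\begin{lemma}\label{lem:convex}
Let $D$ be strictly convex and $\omega_0\ge1$. Then $\Lambda$ is holomorphic near the rectangle $\omega_0/2\le\Re\omega\le2\omega_0$, $|\Im\omega|\le c\,\omega_0^{1/3}$. In this rectangle, with $k=\omega/v$ and $k_0=\omega_0/v$,
\begin{equation}\label{eq:convex}
\Bigl\|\Lambda(\omega)+\bigl(-\Ds-(\Re k)^2-\ii k_0^{4/3}\bigr)^{1/2}\Bigr\|_{\omega_0}\lesssim\omega_0^{-1/3},
\end{equation}
where the square root is the principal one. In particular, $\|\Lambda(\omega)\|_{\omega_0}\lesssim1$.
\end{lemma}

\subsection{Finite-dimensional reduction on a frequency window}

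For a compact interval $I\subset\R$, we write
\begin{equation*}
\mc R(s,t):=\{z\in\C:\dist(\Re z,I)\le s,\ |\Im z|\le t\}.
\end{equation*}

\begin{definition}\label{def:window}
A \emph{window} at the frequency $\omega_0\ge1$ consists of an interval $I$ and numbers $K,L,W>0$, with $W\le\min\{L,\omega_0^{1/3}\}$, that satisfy two conditions:
\begin{enumerate}
\item[(i)] $\mc R(7L,2W)\subset\{\omega_0/2\le\Re z\le2\omega_0\}$;
\item[(ii)] $\Lambda$ is holomorphic near $\mc R(7L,2W)$, and $\|\Lambda(z)\|_{\omega_0}\le K$ on this rectangle.
\end{enumerate}
We set
\begin{equation*}
\eta:=\delta K\omega_0^{2/3},\qquad \mc I:=\{n:\dist(\omega_n,I)\le6L\},\qquad M:=|\mc I|,\qquad\Omega:=\operatorname{diag}(\omega_n)_{n\in\mc I}.
\end{equation*}
With $\theta(s):=e^{-s^2/W^2}$, the \emph{capacitance matrix of the window} is
\begin{equation}\label{eq:cap}
\mc C_{n'n}:=-\theta(\omega_{n'}-\omega_n)\,\frac{\delta_{j(n')}v_{j(n')}^2}{2\omega_n}\,\langle\Lambda(\omega_n)g_n,g_{n'}\rangle,\qquad n',n\in\mc I .
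\end{equation}
\end{definition}

The diagonal block of $\mc C$ belonging to one Neumann frequency is exactly the frequency-dependent capacitance matrix of \cite{ALLSU}. The other entries couple modes whose frequencies differ by $\mc O(W)$. By Weyl's law, $M\lesssim\omega_0^d$.

We identify $\C^M$ with the span of $(u_n)_{n\in\mc I}$. We denote its standard basis by $(e_n)$ and the spectral projection of $A$ onto it by $P$. We also set
\begin{equation*}
\ms U(z):=\theta(\Omega-z),\qquad \rho_z:=1+W^{-1}|\Omega-\Re z| .
\end{equation*}
Two holomorphic operator families are called \emph{equivalent} if, after adding identity blocks, they differ by invertible holomorphic factors on the left and on the right. Equivalent families have the same characteristic values and partial multiplicities \cite{GS}.

\begin{proposition}\label{prop:reduction}
Consider a window with $\eta\le cW$. Near $\mc R(5L,2W)$, the family $T$ is equivalent to an $M\times M$ matrix
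\begin{equation*}
\ms F(z)=z-\Omega-\ms V(z),\qquad \ms V=\ms V_0+\ms V_1 .
\end{equation*}
The function $\ms V_0$ is holomorphic near $\mc R(7L,2W)$ and satisfies $\ms V_0(\omega_n)e_n=\mc Ce_n$. Moreover,
\begin{equation}\label{eq:Vbounds}
\|\rho_z\ms V_0(z)\|\lesssim\eta\ \text{ on }\mc R(7L,2W),\qquad
\|\rho_z\ms V_1(z)\|\lesssim\eta^2/W\ \text{ on }\mc R(5L,2W).
\end{equation}
There is an isomorphism $a\mapsto u$ from $\ker\ms F(z)$ onto $\ker T(z)$ with $\|u-\ms U(z)a\|\lesssim(\eta/W)\|a\|$.
\end{proposition}

\begin{proof}
For a given $z$, write $x=\Re z$ and $G=|A-x^2|+xW$. On $\mc R(7L,2W)$, Lemma \ref{lem:trace} and the Gaussian decay of $\theta$ give
\begin{equation}\label{eq:BU}
\|G^{-1/2}\mc B(z)G^{-1/2}\|\lesssim\eta/W,\qquad \|\rho_zG^{1/2}\ms U(z)\|\lesssim(\omega_0W)^{1/2}.
\end{equation}
For the second bound, note that $G\lesssim\omega_0W\rho_z$ on $\C^M$.

We remove the poles in the window from the Neumann resolvent by setting
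\begin{equation*}
S(z):=(A-z^2)^{-1}-\frac1{2z}\ms U(z)^2(\Omega-z)^{-1}P .
\end{equation*}
For $n\in\mc I$, the eigenvalue of $S(z)$ on $u_n$ is
\begin{equation*}
\frac{1-\theta(\omega_n-z)^2}{2z(\omega_n-z)}-\frac1{2z(\omega_n+z)} .
\end{equation*}
It is holomorphic in $z$, and its modulus is at most $C\omega_0^{-1}(|\omega_n-x|+W)^{-1}$. For $n\notin\mc I$ and $z\in\mc R(5L,2W)$, we have $|\omega_n-x|\ge W$, and so $|\omega_n^2-z^2|\gtrsim|\omega_n^2-x^2|+xW$. Therefore $S$ is holomorphic near $\mc R(5L,2W)$, and on this rectangle
\begin{equation}\label{eq:S}
\|G^{1/2}SG^{1/2}\|\lesssim1,\qquad \|G^{1/2}S\mc BG^{-1/2}\|\lesssim\eta/W .
\end{equation}
If $c$ is small, then $1-S\mc B$ is invertible on $H^1(D)$. We define
\begin{equation*}
\ms V:=-\frac1{2z}\ms UP\mc B(1-S\mc B)^{-1}\ms U,\qquad \ms V_0:=-\frac1{2z}\ms UP\mc B\ms U,\qquad \ms V_1:=\ms V-\ms V_0 .
\end{equation*}
The identity $\ms V_0(\omega_n)e_n=\mc Ce_n$ is \eqref{eq:cap}, and \eqref{eq:Vbounds} follows from \eqref{eq:BU} and \eqref{eq:S}.

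To prove the equivalence, we multiply two block operators defined on $H^1(D)\oplus\C^M$:
\begin{equation*}
\begin{pmatrix}A-z^2&(\Omega+z)\ms U\\[1mm]-\frac1{2z}\ms UP&S|_{\C^M}\end{pmatrix}
\begin{pmatrix}1-S\mc B&-\ms U\\[1mm]-\frac1{2z}\ms UP\mc B&\Omega-z\end{pmatrix}
=\begin{pmatrix}T&0\\[1mm]-\frac1{2z}\ms UP&(\Omega+z)^{-1}\end{pmatrix}.
\end{equation*}
The first factor is invertible. Indeed, it equals $A-z^2$ on the modes outside $\mc I$, and on each mode in $\mc I$ it is a $2\times2$ matrix of determinant $1$. The Schur complement of $1-S\mc B$ in the second factor is $-\ms F$. Hence $T$ and $\ms F$ are equivalent, and their kernels correspond through $u=(1-S\mc B)^{-1}\ms Ua$. The bound on $u-\ms Ua$ follows from \eqref{eq:BU}, \eqref{eq:S} and $G\gtrsim\omega_0W$.
\end{proof}

\subsection{Exact linearization}

We shall evaluate $\ms V$ at non-normal matrices. The next lemma allows us to do so with constants that do not depend on the dimension or on the length of the window. Its first step comes from \cite{Delyon}.

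\begin{lemma}\label{lem:contour}
Let $\Gamma=\p\mc R(s,2W)$. Let $\ms Y$ be an operator on a subspace of $\C^M$ whose numerical range lies inside $\Gamma$, at distance at least $W$ from it. If $\ms Z$ is a continuous matrix function with $\|\rho_z\ms Z(z)\|\le\beta$ on $\Gamma$, then
\begin{equation*}
\Bigl\|\oint_\Gamma\ms Z(z)(z-\ms Y)^{-1}\dd z\Bigr\|\le9\beta .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathfrak n(z)$ be the outward unit normal to $\Gamma$, so that $\dd z=\ii\,\mathfrak n\,|\dd z|$. For $y(z)=(z-\ms Y)^{-1}a$, the assumption on the numerical range gives
\begin{equation*}
W\|y\|^2\le\Re\bigl[\overline{\mathfrak n}\,((z-\ms Y)y,y)\bigr]=\Re\bigl[\mathfrak n\,(y,a)\bigr].
\end{equation*}
By Cauchy's formula, $\oint_\Gamma\|y\|^2|\dd z|\le2\pi\|a\|^2/W$. On the other hand, $\oint_\Gamma\|\rho_z^{-1}a'\|^2|\dd z|\le12W\|a'\|^2$ for every $a'\in\C^M$. Since $|(\ms Zy,a')|\le\beta\|y\|\,\|\rho_z^{-1}a'\|$, the Cauchy--Schwarz inequality completes the proof.
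\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $D$ and the wave speeds, with the following property. Consider a window with $\eta\le cW$, and assume that
\begin{equation}\label{eq:margin}
\text{either}\quad\eta\log(2+\omega_0)\le cL,\qquad\text{or}\quad\omega_n\in I\ \text{ for all }n\in\mc I .
\end{equation}
Then there is a constant matrix $\ms E\in\C^{M\times M}$ such that
\begin{equation}\label{eq:mainbounds}
\|\mc C\|\le C\eta,\qquad\|\ms E\|\le C\eta^2/W,
\end{equation}
and such that $\ms X:=\Omega+\mc C+\ms E$ satisfies the following.
\begin{enumerate}
\item[(i)] The resonances in $\mc R(0,W)$ are exactly the eigenvalues of $\ms X$ in $\mc R(0,W)$. Their partial multiplicities are the sizes of the Jordan blocks of $\ms X$. Each of them lies within $C\eta$ of a Neumann frequency.
\item[(ii)] For each such resonance $\omega$, there is an isomorphism $a\mapsto u$ from $\ker(\omega-\ms X)$ onto the space of resonant states, with
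\begin{equation*}
\Bigl\|u-\sum_{n\in\mc I}a_nu_n\Bigr\|_{L^2(D)}\le C\,\frac\eta W\,\|a\| .
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma_0=\p\mc R(7L,2W)$ and $\Gamma_1=\p\mc R(5L,2W)$. By Proposition \ref{prop:reduction},
\begin{equation}\label{eq:Ccontour}
\mc C=\frac1{2\pi\ii}\oint_{\Gamma_0}\ms V_0(z)(z-\Omega)^{-1}\dd z ,
\end{equation}
so Lemma \ref{lem:contour} gives $\|\mc C\|\lesssim\eta$. We construct $\ms E$ as a fixed point in the ball $\|\ms E\|\le\eta$. For $\ms E$ in this ball, the matrix $\ms X=\Omega+\mc C+\ms E$ satisfies
\begin{equation}\label{eq:nearH}
\|\ms X-\Omega\|+\|\ms X-\ms X^*\|\le C\eta\le W .
\end{equation}

\smallsection{Spectral cuts}
For $t\in[2L,3L]$, let $\mc S_t$ be the sum of the generalized eigenspaces of $\ms X$ for the eigenvalues $\lambda$ with $\dist(\Re\lambda,I)<t$. Let $\Pi_t$ be the orthogonal projection onto $\mc S_t$, and let $\Pi_t^\perp=1-\Pi_t$. On $\mc S_t\oplus\mc S_t^\perp$, we have
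\begin{equation*}
\ms X=\begin{pmatrix}\ms X_t&\ms B_t\\0&\ms X_t'\end{pmatrix},\qquad\|\ms B_t\|\le\|\ms X-\ms X^*\|\lesssim\eta .
\end{equation*}
We claim that
\begin{equation}\label{eq:cuts}
\text{the numerical range of }\ms X_t\text{ lies in }\mc R(4L,W),\qquad
\|(z-\ms X_t')^{-1}\|\le L^{-1}\ \text{ for }z\in\mc R(0,W).
\end{equation}
Under the second alternative in \eqref{eq:margin}, this follows from \eqref{eq:nearH}, which forces $\mc S_t=\C^M$.

Under the first alternative, we argue as in \cite{Kahan}. Put $\ms X$ in upper triangular form in an orthonormal basis, with the eigenvalues ordered by increasing $\dist(\Re\lambda,I)$. Then each $\mc S_t$ is spanned by an initial segment of the basis. The strictly upper triangular part $\ms N$ of $\ms X$ is also that of $\ms X-\ms X^*$. Repeated bisection of the index set writes $\ms N$ as a sum of $\lceil\log_2M\rceil$ matrices, each of which is a direct sum of blocks of $\ms X-\ms X^*$. Hence
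\begin{equation*}
\|\ms N\|\le\lceil\log_2M\rceil\,\|\ms X-\ms X^*\|\le C\eta\log(2+\omega_0)\le L/2 .
\end{equation*}
Thus $\ms X_t$ and $\ms X_t'$ are within $L/2$ of their diagonal parts. Together with \eqref{eq:nearH}, this proves \eqref{eq:cuts}.

\smallsection{The fixed point}
Define
\begin{equation*}
\ms V[\ms X_t]:=\frac1{2\pi\ii}\oint_{\Gamma_1}\ms V(z)(z-\ms X_t)^{-1}\dd z:\mc S_t\to\C^M,\qquad
\Phi(\ms E):=\frac1L\int_{2L}^{3L}\bigl(\ms V[\ms X_t]-\mc C\bigr)\Pi_t\dd t .
\end{equation*}
By \eqref{eq:Vbounds} and Lemma \ref{lem:contour}, the contribution of $\ms V_1$ to $\ms V[\ms X_t]$ is $\mc O(\eta^2/W)$. For $\ms V_0$, we move the contour to $\Gamma_0$. By \eqref{eq:Ccontour} and the invariance of $\mc S_t$,
\begin{equation*}
\ms V_0[\ms X_t]-\mc C|_{\mc S_t}=\frac1{2\pi\ii}\oint_{\Gamma_0}\ms V_0(z)(z-\Omega)^{-1}(\ms X-\Omega)(z-\ms X_t)^{-1}\dd z .
\end{equation*}
Since $\|(z-\Omega)^{-1}\|\le1/W$ on $\Gamma_0$, Lemma \ref{lem:contour} bounds this by $C\eta^2/W$ as well. The integrand of $\Phi$ is therefore uniformly bounded, and
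\begin{equation*}
\|\Phi(\ms E)\|\le C\eta^2/W\le\eta .
\end{equation*}

The map $\Phi$ is continuous. Indeed, fix $\ms E$ and exclude the finitely many values $t=\dist(\Re\lambda,I)$, with $\lambda$ an eigenvalue of $\ms X$. For every other $t$, the Riesz projection onto $\mc S_t$ is continuous at $\ms E$. Hence so are $\Pi_t$ and the integrand, and dominated convergence applies. Brouwer's theorem gives $\ms E$ with $\Phi(\ms E)=\ms E$, and this matrix satisfies \eqref{eq:mainbounds}.

\smallsection{Factorization}
The fixed-point equation can be written as
\begin{equation}\label{eq:FX}
\ms F(z)=z-\ms X-\frac1L\int_{2L}^{3L}\Bigl[\bigl(\ms V(z)-\ms V[\ms X_t]\bigr)\Pi_t+\bigl(\ms V(z)-\mc C\bigr)\Pi_t^\perp\Bigr]\dd t .
\end{equation}
Let $z\in\mc R(0,W)$. Cauchy's formula gives $\ms V(z)|_{\mc S_t}-\ms V[\ms X_t]=\ms Q_t(z)(z-\ms X_t)$, where
\begin{equation*}
\ms Q_t(z):=\frac1{2\pi\ii}\oint_{\Gamma_1}\frac{\ms V(\zeta)}{\zeta-z}(\zeta-\ms X_t)^{-1}\dd\zeta .
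\end{equation*}
Since $|\zeta-z|\ge W$, Lemma \ref{lem:contour} gives $\|\ms Q_t(z)\|\lesssim\eta/W$. Set $\ms J_t(z)=(z-\ms X_t')^{-1}\Pi_t^\perp$. The block form of $\ms X$ shows that
\begin{equation*}
\Pi_t^\perp=\ms J_t(z)(z-\ms X),\qquad (z-\ms X_t)\Pi_t=\bigl(\Pi_t+\ms B_t\ms J_t(z)\bigr)(z-\ms X).
\end{equation*}
Substituting in \eqref{eq:FX}, we obtain $\ms F(z)=(1-\ms H(z))(z-\ms X)$, with
\begin{equation*}
\ms H(z):=\frac1L\int_{2L}^{3L}\Bigl[\ms Q_t(z)\bigl(\Pi_t+\ms B_t\ms J_t(z)\bigr)+\bigl(\ms V(z)-\mc C\bigr)\ms J_t(z)\Bigr]\dd t .
\end{equation*}
The function $\ms H$ is holomorphic near $\mc R(0,W)$, and $\|\ms H\|\lesssim\eta/W$ on this rectangle by \eqref{eq:cuts}. For small $c$, the factor $1-\ms H$ is invertible. Thus $T(z)$ is equivalent to $z-\ms X$. Since $\Omega$ is Hermitian and $\|\ms X-\Omega\|\lesssim\eta$, assertion (i) follows.

Finally, $\ker\ms F(\omega)=\ker(\omega-\ms X)$. A vector $a$ in this space satisfies $\|(\Omega-\omega)a\|\lesssim\eta\|a\|$. Since $|\theta(s)-1|\lesssim|s|/W$ for $|\Im s|\le2W$, we get $\|\ms U(\omega)a-a\|\lesssim(\eta/W)\|a\|$. Assertion (ii) now follows from Proposition \ref{prop:reduction}.
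\end{proof}

Condition \eqref{eq:margin} only asks that the matrix include a margin of modes on each side of $I$. Choosing $L=W\log(2+\omega_0)$ makes it automatic, and we obtain the results announced in the introduction.

\begin{corollary}\label{cor:dyadic}
Let $\omega_0\ge1$ and $I=[\omega_0,3\omega_0/2]$. In each of the following cases, the conclusions of Theorem \ref{thm:main} hold with $L=W\log(2+\omega_0)$.
\begin{enumerate}
\item[(i)] Let $D$ be strictly convex, $W=c_1\omega_0^{1/3}$ and $\delta\omega_0^{1/3}\le c_2$. Then
\begin{equation*}
\|\mc C\|\lesssim\delta\omega_0^{2/3},\qquad\|\ms E\|\lesssim\delta^2\omega_0 .
\end{equation*}
\item[(ii)] Let $D$ be arbitrary, $\mc K_*=\sup_{[\omega_0/2,2\omega_0]}\mc K$, $W=c_1/\mc K_*$ and $\delta\mc K_*^2\omega_0^{2/3}\le c_2$. Then
\begin{equation*}
\|\mc C\|\lesssim\delta\mc K_*\omega_0^{2/3},\qquad\|\ms E\|\lesssim\delta^2\mc K_*^3\omega_0^{4/3}.
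\end{equation*}
\end{enumerate}
\end{corollary}

\begin{proof}
For small $c_1$, Lemma \ref{lem:convex} gives a window with $K\asymp1$ in case (i), and Lemma \ref{lem:dtn} gives a window with $K\asymp\mc K_*$ in case (ii). For small $c_2$, we have $\eta\le cW$, which also gives the first alternative in \eqref{eq:margin}.
\end{proof}

When the cluster near one Neumann frequency is isolated, the matrix of \cite{ALLSU} suffices.

\begin{corollary}\label{cor:cluster}
Let $\omega_0\ge1$ be any Neumann frequency, $m$ its multiplicity, and $\mathfrak d$ its distance to the other Neumann frequencies. Let $\mc C(\omega_0)$ be the $m\times m$ block of \eqref{eq:cap} at $\omega_0$, with eigenvalues $\lambda_1,\dots,\lambda_m$. Set
\begin{equation*}
\eta_0=\delta\mc K(\omega_0)\omega_0^{2/3},\qquad W=c_1\min\{\mathfrak d,\mc K(\omega_0)^{-1}\}.
\end{equation*}
If $D$ is strictly convex, one may take instead $\eta_0=\delta\omega_0^{2/3}$ and $W=c_1\min\{\mathfrak d,\omega_0^{1/3}\}$.

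If $\eta_0\le c_2W$, then the disk $|\omega-\omega_0|\le W$ contains exactly $m$ resonances. They are the eigenvalues of $\omega_0+\mc C(\omega_0)+\ms E$, where $\|\mc C(\omega_0)\|\lesssim\eta_0$ and $\|\ms E\|\lesssim\eta_0^2/W$. They can be labeled $\omega^{(1)},\dots,\omega^{(m)}$ so that
\begin{equation*}
\max_i|\omega^{(i)}-\omega_0-\lambda_i|\lesssim\eta_0\Bigl(\frac{\eta_0}W\Bigr)^{1/m},\qquad
\Bigl|\frac1m\sum_{i=1}^m(\omega^{(i)}-\omega_0-\lambda_i)\Bigr|\lesssim\frac{\eta_0^2}W .
\end{equation*}
If $\mc C(\omega_0)$ has an eigenvector basis with condition number $\varkappa$, then each resonance in the disk lies within $C\varkappa\eta_0^2/W$ of some $\omega_0+\lambda_i$. None of the constants depends on $\omega_0$ or $m$.
\end{corollary}

\begin{proof}
Take $I=[\omega_0-W,\omega_0+W]$ and $L=W$. For small $c_1$, this is a window with $\Omega=\omega_0$ and $\eta\asymp\eta_0$, and the second alternative in \eqref{eq:margin} holds. All the eigenvalues of $\ms X$ are within $C\eta_0<W$ of $\omega_0$, so the first assertions follow from Theorem \ref{thm:main}. By \cite{BEK}, the eigenvalues of two $m\times m$ matrices $\ms Y,\ms Y'$ can be matched within $4(\|\ms Y\|+\|\ms Y'\|)^{1-1/m}\|\ms Y-\ms Y'\|^{1/m}$. This gives the first estimate. The second is $|\tr\ms E|\le m\|\ms E\|$, and the last assertion is the Bauer--Fike theorem.
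\end{proof}

\begin{remark}
Fix $\omega_0$ and the ratios $\delta_j/\delta$. Then $\delta^{-1}(\mc C(\omega_0)+\ms E)$ is an $\mc O(\delta)$ perturbation of a fixed matrix. The perturbation theory of Jordan blocks gives the expansion $\omega_0+\lambda+\mc O(\delta^{1+1/q})$ of \cite{ALLSU}, now at every positive Neumann frequency.
\end{remark}

\section{Optimality and the effect of trapping}\label{sec:sharp}

In this section, we show that the estimates for convex resonators cannot be improved. We then determine what survives when nothing is assumed about the exterior domain.

\subsection{Whispering-gallery resonances of the ball}

Let $D$ be the unit ball, $v_1=1<v$ and $\delta_1=\delta>0$. The problem separates in spherical harmonics. Let $\varpi_\ell$ be the first positive Neumann frequency of degree $\ell$, and let $\lambda_\ell$ be the diagonal entry of \eqref{eq:cap} for any of the corresponding modes.

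\begin{proposition}\label{prop:ball}
Fix $\varepsilon_0>0$. For all large $\ell$, the resonance $\omega^{(\ell)}(\delta)$ of degree $\ell$ that bifurcates from $\varpi_\ell$ satisfies
\begin{equation*}
|\lambda_\ell|\asymp\delta\varpi_\ell^{2/3},\qquad
|\omega^{(\ell)}(\delta)-\varpi_\ell-\lambda_\ell|\asymp\delta^2\varpi_\ell,\qquad\text{for }0<\delta\varpi_\ell^{1/3}\le\varepsilon_0,
\end{equation*}
with constants that may depend on $\varepsilon_0$ but not on $\ell$ or $\delta$.
\end{proposition}

\begin{proof}
Let $p=\ell+(d-2)/2$, and let $\Lambda_\ell$ be the eigenvalue of $\Lambda$ in degree $\ell$. The resonance equation is
\begin{equation}\label{eq:ball}
\omega J_p'(\omega)+(1-d/2)J_p(\omega)=\delta\Lambda_\ell(\omega)J_p(\omega).
\end{equation}
Write $\omega=p-(p/2)^{1/3}s$. As $p\to\infty$, we have $(p/2)^{1/3}J_p(\omega)\to\Ai(s)$ locally uniformly in $s\in\C$ \cite[Section 10.19(iii)]{NIST}, and hence also with derivatives. Let $s_{\rm D}<s_{\rm N}<0$ be the largest zeros of $\Ai$ and $\Ai'$, respectively. By \eqref{eq:convex},
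\begin{equation*}
\Lambda_\ell(\omega)/p\to-\beta,\qquad\beta:=(1-v^{-2})^{1/2},
\end{equation*}
uniformly for $s$ in a complex neighborhood of $[s_{\rm D},s_{\rm N}]$. With $\varepsilon=\beta\delta(p/2)^{1/3}$, equation \eqref{eq:ball} becomes
\begin{equation*}
\Ai'(s)-\varepsilon\Ai(s)=o(1),
\end{equation*}
where the error is holomorphic in $(s,\varepsilon)$ and is uniform for bounded $\varepsilon$.

The function $\Ai'/\Ai$ has derivative $s-(\Ai'/\Ai)^2$, and it decreases from $+\infty$ to $0$ on $(s_{\rm D},s_{\rm N}]$. For each $\varepsilon\ge0$, the limiting equation thus has a simple root $s(\varepsilon)$ in this interval, and
\begin{equation*}
s'=\frac1{s-\varepsilon^2}<0,\qquad s''=\frac{2\varepsilon-s'}{(s-\varepsilon^2)^2}>0 .
\end{equation*}
By Rouch\'e's theorem, the exact root $s_p(\varepsilon)$ is holomorphic and converges to $s(\varepsilon)$ near any compact interval of $[0,\infty)$, together with its derivatives. The value $s_p(0)$ corresponds to $\varpi_\ell\sim p$. Pairing $T(\omega)u=0$ with a Neumann eigenfunction shows that the derivative of the branch at $\delta=0$ is $\lambda_\ell/\delta$. Therefore
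\begin{equation*}
\lambda_\ell=-(p/2)^{1/3}\varepsilon s_p'(0),\qquad
\omega^{(\ell)}(\delta)-\varpi_\ell-\lambda_\ell=-(p/2)^{1/3}\varepsilon^2\int_0^1(1-t)s_p''(t\varepsilon)\dd t .
\end{equation*}
Since $s'(0)\ne0$ and $s''>0$, both estimates follow.
\end{proof}

\begin{remark}\label{rem:sharp}
The relative error of the capacitance approximation in Proposition \ref{prop:ball} is comparable to $\delta\varpi_\ell^{1/3}$. It therefore does not tend to zero unless $\delta\varpi_\ell^{1/3}\to0$.

The bound on $\ms E$ is attained as well. Take $L=W=c_1\varpi_\ell^{1/3}$ and $I=[\varpi_\ell-W,\varpi_\ell+W]$, with $\delta$ small enough for Theorem \ref{thm:main} to apply. If $c_1$ is small, the window contains no other Neumann frequency of degree $\ell$. By symmetry, the degree-$\ell$ block of $\Omega+\mc C$ is decoupled and equals the scalar $\varpi_\ell+\lambda_\ell$. By Theorem \ref{thm:main}(ii), there is an eigenvector of $\ms X$ for $\omega^{(\ell)}(\delta)$ that has at least half of its norm in this block. Hence every admissible $\ms E$ satisfies $\|\ms E\|\gtrsim\delta^2\varpi_\ell$.
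\end{remark}

\subsection{Arbitrary trapping}

We now fix $D$ and the interior speeds, and let $v$ vary. The Neumann frequencies do not depend on $v$. We first prove an almost-everywhere result in the spirit of \cite{LSW}.

\begin{proposition}\label{prop:ae}
Let $D$ be arbitrary and $\varepsilon>0$. For almost every $v>0$, we have $\mc K(\omega_n)\lesssim\omega_n^{2d-1+\varepsilon}$ for all $\omega_n\ge1$.

For almost every $v$, Theorem \ref{thm:main} therefore applies at every Neumann frequency $\omega_n\ge1$ whenever $\delta\le c_2\omega_n^{1-4d}$. One takes $L=W=c_1/\mc K(\omega_n)$ and $I=[\omega_n-W,\omega_n+W]$, and obtains $\|\ms E\|\lesssim\delta^2\omega_n^{6d-1}$.
\end{proposition}

\begin{proof}
Let $k_0\ge1$, and consider the positive operator-valued measure $\mu(J)=1_B1_J(A_{\rm e})1_B$ on $[0,8k_0^2]$. The Dirichlet heat kernel is dominated by the free one. Hence the total trace of $\mu$ is at most $e^8\tr(1_Be^{-A_{\rm e}/k_0^2}1_B)\lesssim k_0^d$. This also bounds the total variation of $\mu$ in the Hilbert--Schmidt norm.

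The Hilbert transform is of weak type $(1,1)$ on functions with values in a Hilbert space \cite[Chapter II, Section 5]{Stein}. Applying this to the Poisson regularizations of $\mu$, we obtain
\begin{equation*}
\Bigl|\Bigl\{x\in\R:\Bigl\|\int\frac{\mathrm d\mu(y)}{y-x-\ii\epsilon}\Bigr\|>t\Bigr\}\Bigr|\lesssim\frac{k_0^d}t
\end{equation*}
uniformly in $\epsilon>0$. For $x\in[k_0^2,4k_0^2]$, the rest of the spectrum contributes $\mc O(k_0^{-2})$ to the resolvent. The cut-off resolvent is norm continuous up to the positive axis, so Fatou's lemma gives
\begin{equation*}
\bigl|\{k\in[k_0,2k_0]:k\|1_BR(k)1_B\|>\tau\}\bigr|\lesssim k_0^d/\tau\qquad\text{for }\tau\ge C .
\end{equation*}

Let $v$ range over a compact subinterval of $(0,\infty)$. Since $k=\omega_n/v$, the set where $\mc K(\omega_n)>\tau$ has measure $\mc O(\omega_n^{d-1}/\tau)$ for large $n$ and $\tau$. With $\tau=\omega_n^{2d-1+\varepsilon}$, these measures are summable by Weyl's law. The Borel--Cantelli lemma proves the first assertion. The others follow from Lemma \ref{lem:dtn} and Theorem \ref{thm:main}, with $\varepsilon=1/10$.
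\end{proof}

The exceptional set cannot be removed. We say that $\De$ is \emph{strongly trapping} if, along a sequence $k\to\infty$, there are functions $w$ in the domain of $A_{\rm e}$, supported in a fixed ball, with
\begin{equation}\label{eq:quasimode}
\|w\|=1,\qquad\|(A_{\rm e}-k^2)w\|\le\epsilon_k,\qquad0<\epsilon_k=\mc O(k^{-\infty}).
\end{equation}
Planar obstacles with an elliptic cavity have this property \cite[Section 2.5]{BCGLL}. Write $f_n(k)=\langle\Lambda g_n,g_n\rangle$, where $\Lambda$ is taken at the exterior wave number $k$. Thus
\begin{equation*}
\mc C_{nn}=-\frac{\delta_{j(n)}v_{j(n)}^2}{2\omega_n}\,f_n(\omega_n/v).
\end{equation*}

\begin{proposition}\label{prop:baire}
Let $\De$ be strongly trapping. For all $v$ in a residual subset of $(2\max_jv_j,\infty)$ and all $p\in\mathbb N$,
\begin{equation*}
\limsup_{n\to\infty}\omega_n^{-p}\,|f_n(\omega_n/v)|=\infty .
\end{equation*}
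In particular, if all the contrasts equal $\delta\neq0$, then no bound $\|\mc C(\omega_n)\|\le C\delta\omega_n^p$ holds for these speeds.
\end{proposition}

\begin{proof}
For each $p$, the set of $v$ such that $|f_n(\omega_n/v)|>\omega_n^p$ for some $\omega_n>p$ is open. By Baire's theorem, it suffices to show that it is dense. Fix $v_*>2\max_jv_j$ and $\varepsilon>0$, on which the constants below may depend. Let $w$ be as in \eqref{eq:quasimode}; we may take it real. Let $\chi$ be a cut-off in $r$, equal to $1$ near $0$ and supported in the collar where \eqref{eq:collar} holds.

\smallsection{The normal derivative of the quasimode}
Let $\psi=\p_\nu w$. The Rellich identity for the vector field $x$ gives $\int_{\p D}(x\cdot\nu)\psi^2=-2k^2+o(1)$, so $\|\psi\|\gtrsim k$. Write $\psi=\varphi+\varphi'$, where $\varphi=1_{[0,4k^2]}(-\Ds)\psi$. In the exterior collar, set
\begin{equation*}
y=\chi(r)\exp\bigl(-r(-\Ds-k^2)^{1/2}\bigr)\varphi' .
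\end{equation*}
Then $\|y\|\lesssim k^{-1/2}\|\varphi'\|$, $\|ry\|\lesssim k^{-3/2}\|\varphi'\|$ and $\|(\p_r^2+\Ds+k^2)y\|\lesssim\|\varphi'\|$. Apply Green's formula for $\p_r^2+\Ds+k^2$ to $w$ and $y$. Using \eqref{eq:collar}, $\|\nabla w\|\lesssim k$ and $\|w\|_{H^2}\lesssim k^2$, we find
\begin{equation*}
\|\varphi'\|^2\lesssim k^2\|ry\|+k\|y\|+\|\varphi'\|\lesssim k^{1/2}\|\varphi'\| .
\end{equation*}
Hence $\|\varphi\|\asymp\|\psi\|\gtrsim k$.

\smallsection{Coupling to a Neumann mode}
Let $\omega=v_*k$ and $h=k^{-1/2}$. In each $D_j$, set
\begin{equation*}
u=\chi(r/h)\cos\bigl(r(\omega^2/v_j^2+\Ds)^{1/2}\bigr)\varphi .
\end{equation*}
The square root is real on the spectrum of $\varphi$, because $\omega/v_j>2k$. The function $u$ lies in the domain of $A$ and has trace $\varphi$. Moreover, $\|u\|\lesssim\|\varphi\|$, and \eqref{eq:collar} gives
\begin{equation*}
\|(A-\omega^2)u\|\lesssim(k/h+hk^2)h^{1/2}\|\varphi\|\lesssim k^{5/4}\|\varphi\| .
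\end{equation*}
Let $P'$ be the spectral projection of $A$ for $|A-\omega^2|\le\varepsilon k^2$. Lemma \ref{lem:trace}, with $W=\omega^{1/3}$, gives
\begin{equation*}
\|\gamma(1-P')u\|^2\lesssim k^{-2/3}k^{-2}\|(A-\omega^2)u\|^2\lesssim k^{-1/6}\|\varphi\|^2 .
\end{equation*}
For large $k$, we thus have $\langle\gamma P'u,\psi\rangle\ge\|\varphi\|^2/2$. The rank of $P'$ is $\mc O(k^d)$. By the Cauchy--Schwarz inequality, there is an index $n$ with
\begin{equation}\label{eq:coupling}
|\omega_n^2-v_*^2k^2|\le\varepsilon k^2,\qquad|\langle g_n,\psi\rangle|\gtrsim k^{1-d/2}.
\end{equation}

\smallsection{Growth of the capacitance coefficient}
Let $\zeta_*=(k^2+\ii\epsilon_k)^{1/2}$, and let $V\in H^1(\De)$ be the exterior solution with wave number $\zeta_*$ and trace $g_n$. Green's formula gives
\begin{equation*}
|\langle g_n,\psi\rangle|=|\langle V,(\Delta+\zeta_*^2)w\rangle|\le2\epsilon_k\|V\|,\qquad
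\Im f_n(\zeta_*)=\epsilon_k\|V\|^2 .
\end{equation*}
By \eqref{eq:coupling}, $|f_n(\zeta_*)|\gtrsim k^{2-d}/\epsilon_k$.

On the half-disk $|\zeta-k|\le1$, $\Im\zeta>0$, the self-adjointness of $A_{\rm e}$ gives $|f_n(\zeta)|\lesssim k^C/\Im\zeta$. On its arc, $|1-(\zeta-k)^2|=2\Im\zeta$. Hence $(1-(\zeta-k)^2)f_n(\zeta)$ is $\mc O(k^C)$ on the arc, and it is continuous on the closed half-disk. By the maximum principle, for large $k$ there is a real $k'\in[k-1,k+1]$ with $|f_n(k')|\gtrsim k^{2-d}/\epsilon_k$. This exceeds $\omega_n^p$ when $k$ is large. Finally, \eqref{eq:coupling} shows that the speed $v=\omega_n/k'$ satisfies $|v^2-v_*^2|\le2\varepsilon$ for large $k$. This proves the density.
\end{proof}

\section{Concluding remarks}

We have shown that the Fabry--P\'erot resonances of a finite system are the exact eigenvalues of a second-order perturbation of an explicit capacitance matrix, uniformly in the frequency and without any separation of the Neumann spectrum. For a strictly convex resonator, the discrete model is valid up to frequencies of order $\delta^{-3}$, and this range and the error bound are optimal. For a nontrapping resonator, it is valid up to frequencies of order $\delta^{-3/2}$. The same holds for a dimer of strictly convex resonators, up to logarithmic factors.

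Some questions remain. We do not know whether the range $\delta^{-3/2}$ is optimal among nontrapping resonators, and we make no claim of optimality for the exponents in Proposition \ref{prop:ae}. Our error bound is a bound on the matrix. To deduce an error of the same size for an individual resonance, one needs the conditioning of the corresponding eigenvalue of $\Omega+\mc C$, which we have not estimated. Finally, we have not treated periodic structures, where the real poles of the quasiperiodic DtN map would have to be included in the window.

\appendix

\section{The exterior DtN map of a strictly convex resonator}\label{app}

In this appendix, we prove Lemma \ref{lem:convex} by complex scaling of the distance to the boundary, a device due to Harg\'e and Lebeau \cite{HL} and to Sj\"ostrand and Zworski \cite{SZ}. For bounded $\omega_0$, the assertion follows from Lemma \ref{lem:dtn}, so we take $\omega_0$ large. We write $\mu=k_0^{4/3}$ and $\kappa=\Re k\asymp k_0$.

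\smallsection{The scaled problem}
Parametrize $\De$ by $y+r\nu(y)$, with $y\in\p D$ and $r>0$. Let $\mathfrak s(y)$ be the shape operator, which is positive definite. Set $J=\det(1+r\mathfrak s)$ and $a(r)=(1+r\mathfrak s)^{-2}$. Below, $\nabla$ and $\dv$ act on $\p D$. Conjugation by $J^{1/2}$ turns $-\Delta$ into
\begin{equation*}
-\p_r^2-\dv(a\nabla)+q,\qquad q=J^{-1/2}\bigl(\p_r^2J^{1/2}+\dv(a\nabla J^{1/2})\bigr),
\end{equation*}
on $L^2((0,\infty)\times\p D)$. The functions $a$ and $q$ are holomorphic and bounded in the sector $|\arg r|<\pi/4$.

Let $\mc H$ be the space of $w$ such that $w$, $\p_rw$ and $(1+r)^{-1}\nabla w$ are square integrable, and let $\mc H_0$ be the subspace with zero trace at $r=0$. For $|\arg\tau|<\pi/4$, define on $\mc H$ the bilinear form
\begin{equation*}
\mathfrak b_\tau(w,\phi)=\iint\bigl(\tau^{-2}\p_rw\,\p_r\phi+a(\tau r)\nabla w\cdot\nabla\phi+(q(\tau r)-k^2)w\phi\bigr).
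\end{equation*}
Suppose that $w\in\mc H$ has trace $g$ and that $\mathfrak b_\tau(w,\cdot)=0$ on $\mc H_0$. If $\tau>0$ and $k^2$ is large and negative, the change of variables $r\mapsto\tau r$ and Green's formula give
\begin{equation}\label{eq:scaledDtN}
\bigl\langle(\Lambda+\tfrac12\tr\mathfrak s)g,g'\bigr\rangle=-\tau\,\mathfrak b_\tau(w,\phi)\qquad\text{for every }\phi\in\mc H\text{ with trace }g' .
\end{equation}
For such $k$, the forms are coercive and holomorphic in $\tau$ near the arc from $1$ to $e^{\ii\pi/8}$. Hence \eqref{eq:scaledDtN} also holds for $\tau=e^{\ii\pi/8}$, which we now fix.

Let $P_\tau$ be the m-sectorial operator defined by the form with $k=0$ on $\mc H_0$. Its numerical range lies in $\{\Re z\ge-C,\ \Im z\le C\}$. The complement of this set is connected and lies in the resolvent set of $P_\tau$. By analytic continuation in $k$, identity \eqref{eq:scaledDtN} holds as long as $k^2$ stays in the same component of the resolvent set.

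\smallsection{The resolvent bound}
Let $\omega$ be in the rectangle of the lemma, so that $|\Im k^2|\lesssim c\mu$. Let $w$ be in the domain of $P_\tau$, and set $f=(P_\tau-k^2)w$ and
\begin{equation*}
\mc E=\|\p_rw\|^2+\iint r(1+r)^{-3}|\nabla w|^2 .
\end{equation*}
For each principal curvature $s$, we have $-\Im(1+\tau rs)^{-2}\asymp r(1+r)^{-3}$. Also, $\Im\tau^{-2}<0$. The imaginary part of $\mathfrak b_\tau(w,\overline w)$ therefore gives
\begin{equation}\label{eq:im}
\mc E\lesssim\|f\|\,\|w\|+(1+c\mu)\|w\|^2 .
\end{equation}
Let $h=\mu^{-1/2}$. Since $w$ vanishes at $r=0$, we have $\mu\|w\|^2_{L^2(r<2h)}\lesssim\mc E$. Next, test the equation with $\chi(r/h)^2\overline w$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Since $(1+r)/r\lesssim h^{-1}$ for $r\ge h$, we obtain
\begin{equation*}
k_0^2\|w\|^2_{L^2(r>2h)}\lesssim\|f\|\,\|w\|+\|w\|^2+h^{-1}\mc E .
\end{equation*}
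Now $hk_0^2=\mu$. Adding the two estimates and using \eqref{eq:im}, we get $\mu\|w\|^2\lesssim\|f\|\,\|w\|+(1+c\mu)\|w\|^2$. For small $c$ and large $\omega_0$, this gives $\|w\|\lesssim\mu^{-1}\|f\|$.

The rectangle is connected and contains points with $\Im k^2>C$. The uniform bound just proved thus shows that $k^2$ is in the resolvent set throughout the rectangle, with
\begin{equation}\label{eq:airy}
\|(P_\tau-k^2)^{-1}\|\lesssim k_0^{-4/3}.
\end{equation}
In particular, $\Lambda$ is holomorphic there and is given by \eqref{eq:scaledDtN}.

\smallsection{An approximate solution}
Define $\mathfrak m=\tau(-\Ds-\kappa^2-\ii\mu)^{1/2}$. On the eigenspace of $-\Ds$ with eigenvalue $\lambda^2$, the argument of $\mathfrak m$ lies in $(-3\pi/8,\pi/8)$. With $\varrho=(k_0^2+\lambda^2)^{1/2}$, we therefore have
\begin{equation}\label{eq:m}
k_0^{-1/3}\varrho\lesssim\Re\mathfrak m\asymp|\mathfrak m|\lesssim\varrho .
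\end{equation}
For smooth $g$, let $w_g=e^{-r\mathfrak m}g$. Applying the differential expression of $P_\tau-k^2$ to $w_g$ gives
\begin{equation*}
f_g=(\kappa^2-k^2+\ii\mu)w_g-\dv\bigl((a(\tau r)-1)\nabla w_g\bigr)+q(\tau r)w_g .
\end{equation*}
We have $|\kappa^2-k^2|\lesssim\mu$, and $a(\tau r)-1=\mc O(r)$ in $C^1(\p D)$. Let $g_\lambda$ denote the spectral components of $g$. By \eqref{eq:m},
\begin{align*}
\|w_g\|^2&\lesssim\sum_\lambda|\mathfrak m|^{-1}\|g_\lambda\|^2\lesssim k_0^{-5/3}\|g\|^2_{1/2,\omega_0},\\
\|f_g\|^2&\lesssim\sum_\lambda\bigl(\mu^2|\mathfrak m|^{-1}+\varrho^4|\mathfrak m|^{-3}\bigr)\|g_\lambda\|^2\lesssim k_0\|g\|^2_{1/2,\omega_0}.
\end{align*}
The exact solution with trace $g$ is $w_g-(P_\tau-k^2)^{-1}f_g$. Take $\phi=w_{g'}$ in \eqref{eq:scaledDtN} and integrate by parts. This gives
\begin{equation*}
\bigl\langle(\Lambda+\tfrac12\tr\mathfrak s+\tau^{-1}\mathfrak m)g,g'\bigr\rangle
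=-\tau\langle f_g,w_{g'}\rangle+\tau\langle(P_\tau-k^2)^{-1}f_g,f_{g'}\rangle .
\end{equation*}
By \eqref{eq:airy} and the last two estimates, both terms on the right are $\mc O(k_0^{-1/3}\|g\|_{1/2,\omega_0}\|g'\|_{1/2,\omega_0})$. Multiplication by $\tr\mathfrak s$ has norm $\mc O(\omega_0^{-1})$ between the same spaces. This proves \eqref{eq:convex}, and the bound $\|\Lambda\|_{\omega_0}\lesssim1$ follows from \eqref{eq:m}. \qed

\end{document}
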